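# The peripheral Poisson boundary from one generalized limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhat, Kar and Talwar proved that the closed span of the peripheral eigenvectors of a normal unital completely positive map is a $C^*$-algebra, and that compression from the minimal dilation $\theta$ is a complete isometry onto it. We give a short proof by writing down the inverse of the compression:
$$x\longmapsto \lim_{m\to\omega}\ \lim_{n\to\omega}\ \theta^{\,n-m}(x),$$
where $\omega$ is any free ultrafilter on $\mathbb N$. In a separate section we obtain the $C^*$-structure and the strong limit formula for the product without any dilation, assuming only the Schwarz inequality.

## 1. The theorem and earlier work

For a bounded linear map $\sigma$ on a von Neumann algebra and $\lambda$ in the unit circle $\mathbb T$, put
$$E_\lambda(\sigma)=\{x:\sigma(x)=\lambda x\},\qquad 
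\mathcal P(\sigma)=\overline{\operatorname{span}}^{\,\|\cdot\|}\bigcup_{\lambda\in\mathbb T}E_\lambda(\sigma).$$

Let $\tau$ be a normal unital completely positive (UCP) map on a von Neumann algebra $\mathcal A\subseteq B(\mathcal H)$. Its *minimal dilation* [4, 5, 9] consists of a Hilbert space $\mathcal K\supseteq\mathcal H$, a von Neumann algebra $\mathcal B\subseteq B(\mathcal K)$, and a normal unital $*$-endomorphism $\theta$ of $\mathcal B$. The projection $p$ onto $\mathcal H$ lies in $\mathcal B$, we have $\mathcal A=p\mathcal Bp$, and:

- **(D)** $\tau^k(x)=p\,\theta^k(x)\,p$ for all $x\in\mathcal A$ and $k\ge0$.
- **(M)** The vectors $\theta^n(x_n)\cdots\theta(x_1)h$, with $n\geq 0$, $x_i\in\mathcal A$ and $h\in\mathcal H$, span a dense subspace of $\mathcal K$.

The definition also requires the algebras $\theta^k(\mathcal A)$ to generate $\mathcal B$, but we do not use this.

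**Theorem A** (Bhat–Kar–Talwar [8, Theorem 2.3]). *The compression $T(z)=pzp$ maps the unital $C^*$-algebra $\mathcal P(\theta)$ bijectively and completely isometrically onto $\mathcal P(\tau)$. Consequently, the product*
$$x\circ y=T\big(T^{-1}(x)\,T^{-1}(y)\big)$$
*makes $\mathcal P(\tau)$ a unital $C^*$-algebra with the norm and involution of $\mathcal A$.*

### Earlier proofs

The proof in [8] has four parts:

1. Each eigenvector of $\tau$ is lifted to an eigenvector of $\theta$ by proving strong convergence of an operator martingale (Lemma 2.1).
2. A simultaneous recurrence lemma is proved for rotations of a torus (Lemma 2.2).
3. An approximation argument combines these two lemmas to show that $T$ is isometric on finite sums of eigenvectors.
4. The approximation argument is repeated for matrices (Appendix).

This is the only proof of the general theorem known to me. Bhat and Dias [6] carry the same method over to contractive maps and to continuous time, and their recent paper [7] quotes the theorem from [8].

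Two special cases are older. For fixed points, the product is that of Choi and Effros [11], and the identification with the fixed points of $\theta$ is due to Arveson; see Izumi [13, Appendix]. Prunaru [15] proved the fixed point case for commutative semigroups using an invariant mean. In finite dimensions, the $C^*$-structure follows from [11] and Kuperberg's observation that a subsequence of $(\tau^k)$ converges to an idempotent [14]; see also [2].

### What is new

The lifting formula in [8] depends on the eigenvalue. This is why sums of eigenvectors, and then matrices of sums, need separate estimates. Section 2 constructs **one completely contractive map that lifts all peripheral eigenvectors at once**. Theorem A then follows from four one-line identities, with no martingale convergence, approximation argument or matrix estimate. The proof uses only the definition of the dilation and basic properties of the weak operator topology.

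The plan is that of the invariant mean proof for fixed points [15]. An invariant mean cannot serve here, because it sends the sequence $(\lambda^k)$ to $0$ when $\lambda\neq1$. We replace it by a limit along differences, which sends every such sequence to $1$. Taking differences is the classical device behind recurrence, including [8, Lemma 2.2], and its ultrafilter form is familiar in ergodic Ramsey theory; see for example [10].

Section 3 is not needed for Theorem A. It shows that the $C^*$-algebra can be constructed without the existence theorem for dilations. It also proves directly that the strong limits giving the product exist. Both [8, before Theorem 2.5] and [6, end of Section 2] state that their authors know no proof of this without dilation theory.

## 2. Proof of Theorem A

Unless stated otherwise, limits are taken in the weak operator topology. Closed balls of a von Neumann algebra are compact in this topology, and normal maps are continuous on them.

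### A generalized limit

Fix a free ultrafilter $\omega$ on $\mathbb N$. For a bounded sequence $(a_k)_{k\ge0}$ in a von Neumann algebra, define
$$\operatorname*{Lim}_k a_k=\lim_{m\to\omega}\ \lim_{n\to\omega}\ a_{n-m},$$
where the inner limit runs over $n\ge m$. Both limits exist by compactness.

Being an iterated limit, $\operatorname{Lim}$ is linear, preserves positivity and norm bounds, commutes with normal maps, and acts entrywise on matrices. It agrees with the ordinary limit on convergent sequences. Moreover, for $\lambda\in\mathbb T$,
$$\operatorname*{Lim}_k\lambda^k=\Big(\lim_{n\to\omega}\lambda^n\Big)\Big(\lim_{m\to\omega}\lambda^m\Big)^{-1}=1.\tag{1}$$

### The inverse map

Define $\Phi:\mathcal B\to\mathcal B$ by
$$\Phi(z)=\operatorname*{Lim}_k\theta^k(z).$$
This map is completely contractive because each $\theta^k$ is. It commutes with $\theta$ because $\theta$ is normal.

Put $p_k=\theta^k(p)$. By (D), $pp_1p=\tau(p)=p$. Hence $p\le p_1$, and the projections $p_k$ increase. Each vector in (M) lies in the range of the corresponding $p_n$, so $p_k\to1$ strongly. Therefore, for $z\in\mathcal B$,
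$$\theta^k(z-pzp)=(1-p_k)\,\theta^k(z)+\theta^k(pz)\,(1-p_k)\longrightarrow0 .$$
Applying $\operatorname{Lim}$ gives
$$\Phi(Tz)=\Phi(z).\tag{2}$$

### Four identities

Let $\lambda\in\mathbb T$, $x\in E_\lambda(\tau)$ and $y\in E_\lambda(\theta)$. By (D), (1) and (2),
$$
\begin{aligned}
\tau(Ty)&=p\,p_1\theta(y)p_1\,p=\lambda\,Ty,\\
\theta(\Phi x)&=\Phi(\theta x)=\Phi(T\theta x)=\Phi(\tau x)=\lambda\,\Phi x,\\
\Phi(Ty)&=\Phi(y)=\operatorname*{Lim}_k\lambda^ky=y,\\
T(\Phi x)&=\operatorname*{Lim}_k\tau^k(x)=\operatorname*{Lim}_k\lambda^kx=x.
\end{aligned}
$$
Both $T$ and $\Phi$ are linear and norm continuous. The first two lines therefore give $T(\mathcal P(\theta))\subseteq\mathcal P(\tau)$ and $\Phi(\mathcal P(\tau))\subseteq\mathcal P(\theta)$, and the last two show that these restrictions are mutually inverse. Mutually inverse complete contractions are complete isometries.

Finally, $\theta$ is a unital $*$-endomorphism, so
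$$1\in E_1(\theta),\qquad E_\lambda(\theta)^*=E_{\bar\lambda}(\theta),\qquad E_\lambda(\theta)E_\mu(\theta)\subseteq E_{\lambda\mu}(\theta).$$
Thus $\mathcal P(\theta)$ is a unital $C^*$-algebra. The bijection $T$ preserves the norm, the involution and the unit, and $\circ$ is the product that it transports to $\mathcal P(\tau)$. This proves Theorem A. $\qquad\blacksquare$

**Remark 1 (the limit formulas).** On $\mathcal P(\tau)$ we have $\Phi=T^{-1}$, so this restriction does not depend on $\omega$. The martingale convergence with which [8] begins is now a consequence. Indeed, for $x\in E_\lambda(\tau)$,
$$\lambda^{-k}\theta^k(x)=\lambda^{-k}\theta^k\big(p\,\Phi(x)\,p\big)=p_k\Phi(x)p_k\longrightarrow\Phi(x)\quad\text{strongly}.$$
If also $y\in E_\mu(\tau)$, multiplying two such identities and compressing gives the product formula of [8, Theorem 2.5]:
$$(\lambda\mu)^{-k}\tau^k(xy)=p\,\Phi(x)\,p_k\,\Phi(y)\,p\longrightarrow x\circ y\quad\text{strongly}.\tag{3}$$

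## 3. The algebra without a dilation

A linear map $\tau:\mathcal A\to\mathcal A$ is a *Schwarz map* if $\tau(a)^*\tau(a)\le\tau(a^*a)$ for all $a$. Such a map is positive and contractive, and its powers are Schwarz maps. Every UCP map is a Schwarz map. A Schwarz map that is not completely positive has no dilation satisfying (D).

**Theorem B.** *Let $\tau$ be a normal unital Schwarz map on a von Neumann algebra $\mathcal A$. For $\lambda,\mu\in\mathbb T$, $x\in E_\lambda(\tau)$ and $y\in E_\mu(\tau)$, the strong limit*
$$x\circ y=\operatorname*{s-lim}_{k\to\infty}\,(\lambda\mu)^{-k}\tau^k(xy)$$
*exists and lies in $E_{\lambda\mu}(\tau)$. This operation extends to a product that makes $\mathcal P(\tau)$ a unital $C^*$-algebra with the norm and involution of $\mathcal A$.*

For UCP maps this is the product of Theorem A, by (3), bilinearity and continuity. In finite dimensions the $C^*$-structure for Schwarz maps is known [1, Proposition 5.1].

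The sequences in Step 1 below are the inverse sequences used by Arveson [3]. Step 3 is the argument of Choi and Effros [11, Theorem 3.1]; see also Hamana [12]. We give it in full because our map $Q$ is not assumed to be idempotent.

*Proof.* **Step 1: convergence.** Consider the vector space of bounded sequences $(u_k)$ in $\mathcal A$ with $\tau(u_{k+1})=u_k$ for all $k$. For such a sequence, the Schwarz inequality gives
$$\tau^k(u_k^*u_k)\le\tau^{k+1}(u_{k+1}^*u_{k+1}).$$
So $\tau^k(u_k^*u_k)$ is bounded and increasing, and hence converges strongly. By polarization, $\tau^k(u_k^*v_k)$ converges strongly for any two sequences in the space.

Taking $u_k=(\lambda^{-k}x)^*$ and $v_k=\mu^{-k}y$ shows that $x\circ y$ exists. Normality of $\tau$ gives $\tau(x\circ y)=\lambda\mu\,(x\circ y)$.

**Step 2: extension and norm.** Put $Q(a)=\operatorname{Lim}_k\tau^k(a)$. This is a positive linear contraction on $\mathcal A$, and by (1) it fixes $\mathcal P(\tau)$ pointwise. It is also a Schwarz map. To see this, put $b=Q(a)$ and apply $\operatorname{Lim}$ to
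$$0\le(\tau^k(a)-b)^*(\tau^k(a)-b)\le\tau^k(a^*a)-\tau^k(a)^*b-b^*\tau^k(a)+b^*b .$$
The result is $b^*b\le Q(a^*a)$.

For eigenvectors $x,y$ as above, Step 1 gives $\tau^k(xy)-(\lambda\mu)^k(x\circ y)\to0$. By (1), $Q(xy)=x\circ y\in\mathcal P(\tau)$. By bilinearity and continuity, the formula
$$x\circ y=Q(xy)$$
therefore defines a bilinear map $\mathcal P(\tau)\times\mathcal P(\tau)\to\mathcal P(\tau)$. It has unit $1$, and it satisfies $(x\circ y)^*=y^*\circ x^*$ and $\|x\circ y\|\le\|x\|\,\|y\|$. Since
$$x^*x=Q(x)^*Q(x)\le Q(x^*x)=x^*\circ x,$$
we also have $\|x^*\circ x\|=\|x\|^2$.

**Step 3: associativity.** The $\mathcal A$-valued sesquilinear form
$$D(a,b)=Q\big(Q(a^*b)-Q(a)^*Q(b)\big)$$
satisfies $D(a,a)\geq 0$ for all $a\in\mathcal A$. For $z\in\mathcal P(\tau)$, the map $Q$ fixes both $z$ and $Q(z^*z)$, so $D(z,z)=0$.

Compose $D$ with an arbitrary state and apply the Cauchy–Schwarz inequality. This gives $D(a^*,z)=0=D(z^*,a)$ for all $a\in\mathcal A$ and $z\in\mathcal P(\tau)$. In other words,
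$$Q(Q(a)z)=Q^2(az),\qquad Q(zQ(a))=Q^2(za).\tag{4}$$
Hence, for $x,y,z\in\mathcal P(\tau)$,
$$(x\circ y)\circ z=Q^2(xyz)=x\circ(y\circ z).$$
Since $\mathcal P(\tau)$ is norm closed and self-adjoint, it is a unital $C^*$-algebra. $\qquad\blacksquare$

**Remark 2 (non-unital maps).** Unitality of $\tau$ was used in this proof only to identify the unit. Without it, $\tau^k(1)$ decreases to a fixed point $q=Q(1)$. Taking $a=1$ in (4) gives $q\circ z=z\circ q=z$ for all $z\in\mathcal P(\tau)$. So $\mathcal P(\tau)$, if nonzero, is a $C^*$-algebra with unit $q$. For contractive completely positive maps, Bhat and Dias [6, Section 3] obtained this by unitization and dilation.
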